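\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\FF{\mathcal{F}}
\def\BB{\mathcal{B}}
\def\OO{\mathcal{O}}
\def\DD{\mathcal{D}}
\def\uu{\mathbf{u}}
\def\g{\mathfrak{g}}
\def\str{\operatorname{str}}
\def\Lk{\operatorname{Lk}}

\title[Strata and links of $\Theta$-nonnegative flag manifolds]
{Strata and links of\\ $\Theta$-nonnegative flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O.~Guichard and A.~Wienhard~\cite{GW2} attached a nonnegative part to
every flag manifold of a real Lie group with a positive structure. They
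found its topology in some cases, and asked for a counterpart of the
theory of cell decompositions known for split groups.

We provide such a theory for all positive structures. We stratify the
nonnegative parts, parametrize the strata piece by piece, and find their
closures. The closed strata of a diamond that are labeled by intervals
of the $\Theta$-Weyl group are shown to be balls. The nonnegative part
of an arbitrary flag manifold is shown to be a disk bundle over a flag
manifold of the Levi subgroup. The main tool is the
projection-and-contraction method of S.~Fomin and M.~Shapiro.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

O.~Guichard and A.~Wienhard~\cite{GW1} extended G.~Lusztig's total
positivity~\cite{Lu} from split groups to three more families of real
Lie groups. The extension depends on a set $\Theta$ of simple roots, and
is a basic tool of higher Teichm\"uller theory. In~\cite{GW2} they
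defined the nonnegative part of every flag manifold of such a group, and
determined its topology when the type of the flag manifold contains
$\Theta$ or is contained in~$\Theta$ \cite[Theorem~1.7]{GW2}. They also
posed the problem of describing the finer structure of these spaces, as
has been done for split groups. The only earlier results on this problem
known to us concern Lagrangian Grassmannians (K.~Xie~\cite{Xie}) and the
groups $SO(3,q)$ (see~\cite{GW1}).

The split theory has several layers. K.~Rietsch~\cite{R1,R2} proved that
Lusztig's strata are cells and found their closures. B.~Marsh and
Rietsch~\cite{MR} parametrized them. Links of cells were studied by
S.~Fomin and M.~Shapiro~\cite{FS} and by P.~Hersh~\cite{He}. Finally,
P.~Galashin, S.~Karp and T.~Lam~\cite{GKL} proved that the closed cells
are balls; see \cite{BH,HX} for later extensions, all within the split
setting.

In this paper we obtain a version of each layer for an arbitrary positive
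structure, and settle the remaining cases of the topological question.
Our method is that of~\cite{FS}. A neighborhood of a Schubert cell is
split into the cell and a transversal, and the transversal is contracted
by a one-parameter subgroup. Positivity survives these operations because
the positive part is a connected component. No canonical bases are needed,
which is what allows the method to leave the split setting.

Let $G$ be a connected noncompact simple real Lie group with trivial
center. Fix a Cartan involution~$\vartheta$ and a corresponding maximal
connected split torus~$A$. Let $\Delta$ be a set of simple restricted
roots, $\g_\beta$ the root spaces, and $W$ the Weyl group, with its length
function~$\ell$, Bruhat order, and longest element~$w_0$. Let $B$ and $B_-$
be the opposite minimal parabolic subgroups, with unipotent radicals $N$
and~$N_-$. For $I\subset\Delta$ we have the subgroups $W_I$ and
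$P_I=BW_IB$, the set $W^I$ of shortest representatives of $W/W_I$, and the
flag manifold $\FF_I=G/P_I$ with base point~$o$. (In~\cite{GW2}, this
manifold is labeled by $\Delta\setminus I$.)

Fix a nonempty set $\Theta\subset\Delta$, and put $J=\Delta\setminus\Theta$.
Let $P=P_J$, let $P_-$ be the opposite subgroup, and let $U$ and $U_-$ be
their unipotent radicals. We write $L$ for the identity component of
$P\cap P_-$. A \emph{positive structure} is a choice, for each
$\alpha\in\Theta$, of a nonzero $L$-invariant closed convex cone $c_\alpha$
containing no line, in the sum of the spaces $\g_\beta$ with
$\beta-\alpha\in\operatorname{span}J$. By~\cite{GW1}, it exists precisely in
the following cases:
\begin{itemize}
\item $G$ is split and $\Theta=\Delta$;
\item $G$ is Hermitian of tube type, or is locally $SO(p,q)$ with
$2\le p<q$, or has restricted root system~$F_4$, and $\Theta$ is the set of
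long simple roots.
\end{itemize}
In all cases the root system is reduced, and $\dim\g_\alpha=1$ for
$\alpha\in\Theta$. The roots in $J$ have a common multiplicity~$m$, and
$m\ge2$ unless $G$ is split.

Let $U^{\ge0}$ and $U_-^{\ge0}$ be the semigroups generated by the sets
$\exp(c_\alpha)$ and $\exp(-\vartheta c_\alpha)$, respectively. Let
$G^{\ge0}$ be generated by these two semigroups and~$L$. Their interiors in
$U$, $U_-$ and $G$ are denoted by $U^{>0}$, $U_-^{>0}$ and~$G^{>0}$.
Following~\cite{GW2}, set
\[
\FF_I^{>0}=G^{>0}o,\qquad \FF_I^{\ge0}=\overline{\FF_I^{>0}}.
\]
We abbreviate $\BB=\FF_\emptyset$ and $X=\FF_J$. The set $D=X^{>0}$ is
called the \emph{diamond}.

For $u,w\in W^I$, consider the following subsets of $\FF_I$:
\[
C_w=Bwo,\qquad C^u=B_-uo,\qquad R_{u,w}=C^u\cap C_w,\qquad
\Omega_w=wB_-o.
\]
The intersections of the first three with $\FF_I^{\ge0}$ are denoted by
$Q_w$, $Q^u$ and~$S_{u,w}$. We put $\lambda(w)=\dim C_w$.

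\subsection*{Example: $G=PSp(4,\RR)$, $\Theta=\{\text{the long root}\}$}
Here $X$ is the Lagrangian Grassmannian, and $D$ is the cone of positive
definite $2\times2$ matrices~$T$. The map $T\mapsto T(1+T)^{-1}$ identifies
$\overline D$ with the set of symmetric matrices with spectrum in $[0,1]$,
that is, with two solid cones glued along their base. The poset $W^J$ is a
chain $v_0<v_1<v_2<v_3$. The points $v_0o$ and $v_3o$ are the tips, while
$v_1o$ and $v_2o$ lie on the equator. There are six more strata: one ruling
of each cone, the rest of each lateral surface, the interior, and the rest
of the equator. The last one is $S_{v_1,v_2}$. It is disconnected, and its
closure is a circle.

\medskip

Thus the strata need not be cells. Nevertheless, they fit together as in
the split case.

\begin{theorem}
\label{th:strata}
Let $I\subset J$, and let $u\le w$ in $W^I$. Then $S_{u,w}$ is a nonempty
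union of connected components of $R_{u,w}$, hence a smooth manifold of
dimension $\lambda(w)-\lambda(u)$. Its closure is
\begin{equation}
\label{eq:closure}
\overline{S_{u,w}}=\bigcup_{u\le u'\le w'\le w}S_{u',w'}\,.
\end{equation}
\end{theorem}

\begin{theorem}
\label{th:product}
Let $I\subset J$ and $v\in W^I$. There is an $A$-equivariant diffeomorphism
$\Omega_v\to C_v\times C^v$ that takes $\Omega_v\cap\FF_I^{\ge0}$ onto
$Q_v\times Q^v$, and takes each $\Omega_v\cap S_{u,w}$ onto
$S_{u,v}\times S_{v,w}$.
\end{theorem}

To describe the strata themselves, we recall V.~Deodhar's
decomposition~\cite{De}. Fix a reduced word $w=s_1\cdots s_l$, where
$s_j=s_{\alpha_j}$. A point $z\in C_w\subset\BB$ can be written as
$g_1\cdots g_lo$ with $g_j\in Bs_jB$, and the points $z_j=g_1\cdots g_jo$
depend only on~$z$. Define $u_j$ by $z_j\in C^{u_j}$. The sequence
$\uu=(u_0,\dots,u_l)$ is \emph{distinguished}:
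\[
u_0=e,\qquad u_j\in\{u_{j-1},u_{j-1}s_j\},\qquad u_j\le u_{j-1}s_j\,.
\]
Call $j$ an \emph{ascent}, a \emph{flat step} or a \emph{descent} according
to whether $u_j$ is greater than, equal to, or less than~$u_{j-1}$. Let
$\DD_\uu$ be the set of all $z\in Q_w$ with the given sequence~$\uu$. Then
$S_{u,w}$ is the disjoint union of the sets $\DD_\uu$ with $u_l=u$.

\begin{theorem}
\label{th:deodhar}
Let $\uu$ be distinguished. If it has a descent $j$ with
$\alpha_j\in\Theta$, then $\DD_\uu$ is empty. Otherwise $\DD_\uu$ is
homeomorphic to
\[
\RR_{>0}^{\,a}\times(\RR^m\setminus\{0\})^b\times(\RR^m)^c,
\]
where $a$ and $b$ count the flat steps with $\alpha_j\in\Theta$ and
$\alpha_j\in J$, respectively, and $c$ counts the descents.
\end{theorem}

\begin{corollary}
If $G$ is not split, then all strata $S_{u,w}\subset\BB$ are connected.
\end{corollary}

\begin{proof}
A nonempty piece $\DD_\uu\subset S_{u,w}$ has dimension
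$\lambda(w)-\lambda(u)-mc$. Only one of them has $c=0$, since in that case
$u_{j-1}=\min(u_j,u_js_j)$ for all~$j$. This piece is dense in the
manifold~$S_{u,w}$, and it is connected because $m\ge2$.
\end{proof}

Now let $I$ be arbitrary. For $w\in W^I$ and $u\le w$ in~$W$, let
$\Pi_{u,w}$ be the image of $S_{u,w}\subset\BB$ in~$\FF_I$.

\begin{theorem}
\label{th:partial}
The map $S_{u,w}\to\Pi_{u,w}$ is a diffeomorphism, and $\FF_I^{\ge0}$ is the
disjoint union of the sets~$\Pi_{u,w}$. The closure of $\Pi_{u,w}$ is the
union of those $\Pi_{u',w'}$ for which $u\le u'r$ and $w'r\le w$ for some
$r\in W_I$.
\end{theorem}

We turn to topology. For $\tau>0$, define $d(\tau)\in A$ by
$d(\tau)^\alpha=\tau$ for all $\alpha\in\Delta$. For $u\le w$ in $W^J$,
the subsets
\[
Q^u(w)=\bigcup_{u\le x\le w}S_{u,x}\,,\qquad
Q_w(u)=\bigcup_{u\le x\le w}S_{x,w}
\]
of $X$ are stable under the flow~$d(\tau)$. For $u<w$, the \emph{links}
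$\Lk_+(u,w)$ and $\Lk_-(u,w)$ are the spaces of its trajectories in
$Q^u(w)\setminus\{uo\}$ and $Q_w(u)\setminus\{wo\}$. When $\Theta=\Delta$,
the former are the links of~\cite{FS}. The \emph{$\Theta$-Weyl group} is
\[
W(\Theta)=\{v\in W: v(J)=J\}=\{v\in W^J: L\text{ fixes }vo\in X\}.
\]
It equals $W$ when $\Theta=\Delta$, and has type $A_1$, $B_{p-1}$ and $G_2$
in the other three families~\cite{GW1}.

\begin{theorem}
\label{th:balls}
Let $u<w$ in $W^J$.
\begin{enumerate}
\item If $w\in W(\Theta)$, then $\Lk_+(u,w)$ is homeomorphic to a closed
ball. If $u\in W(\Theta)$, then so is $\Lk_-(u,w)$.
\item If $u,w\in W(\Theta)$, then $\overline{S_{u,w}}\subset X$ is
homeomorphic to a closed ball, with interior~$S_{u,w}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Among the $L$-stable Schubert varieties of $X$, which are the ones
intrinsic to the diamond, the condition $w\in W(\Theta)$ is necessary for
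all links $\Lk_+(u,w)$ to be balls. Indeed, suppose that $\overline{C_w}$ is
$L$-stable and $w\notin W(\Theta)$. Then $u=s_\alpha w<w$ for some
$\alpha\in J$. The orbit of $wo$ under the rank one subgroup of $L$ attached
to $\alpha$ is an $m$-sphere, which lies in $S_{u,w}$ apart from its two
poles. So the $(m-1)$-dimensional space $\Lk_+(u,w)$ contains an
$(m-1)$-sphere.
\end{remark}

\begin{theorem}
\label{th:bundle}
For every $I\subset\Delta$, the space $\FF_I^{\ge0}$ is homeomorphic to the
closed disk bundle of the normal bundle of the compact orbit
$Lo\subset\FF_I$. The open disk bundle corresponds to~$\FF_I^{>0}$.
\end{theorem}

\begin{corollary}
The space $\FF_I^{\ge0}$ is contractible only in the case $J\subset I$,
where it is a ball by~\cite{GW2}.
\end{corollary}

\begin{proof}
If $J\not\subset I$, then $Lo$ is a closed manifold of positive dimension.
\end{proof}

For $\Theta=\Delta$, all these statements are contained in the works
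quoted above, and we claim novelty only for $\Theta\ne\Delta$. One result of
the split theory is not extended here. We leave it as a conjecture; for
$\Theta=\Delta$ it is proved in~\cite{GKL}.

\begin{conjecture}
If $J\subset I$, then the images in $\FF_I$ of the balls of
Theorem~\ref{th:balls}(2) are again balls.
\end{conjecture}

Section~\ref{sec:prelim} lists the facts we use and treats the strata
that lie in one affine chart. Section~\ref{sec:projection} constructs the
projections and proves Theorems~\ref{th:strata} and~\ref{th:product}.
Theorems~\ref{th:deodhar} and~\ref{th:partial} are proved in
Section~\ref{sec:panels}, and Theorems~\ref{th:balls} and~\ref{th:bundle} in
Section~\ref{sec:topology}. The only place where the structure of
$W(\Theta)$ enters is Lemma~\ref{lem:box}, whose proof is postponed to
Section~\ref{sec:box}.

\section{Preliminaries}
\label{sec:prelim}

We start with standard consequences of the Bruhat
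decomposition~\cite{BT}. Elements of $W$ are identified with
representatives in~$G$. The sets $\bigcup_{x\le w}C_x$ and
$\bigcup_{x\ge u}C^x$ are closed in~$\FF_I$. The intersection $R_{u,w}$ is
empty unless $u\le w$, and it is transversal, of dimension
$\lambda(w)-\lambda(u)$. For $w\in W^I$, the projection $\BB\to\FF_I$
restricts to a diffeomorphism between the two cells called~$C_w$. The group
$L$ and its maximal compact subgroup $K=L^\vartheta$ act transitively on
$Po\subset\FF_I$.

A fiber of $\BB\to\FF_I$ is called an \emph{$I$-residue}. It has a unique
point lying in a cell $C_w$ with $w$ shortest in~$wW_I$; this is its
\emph{bottom}. It also has a unique point lying in a cell $C^u$ with $u$
longest in~$uW_I$; this is its \emph{top}. An $\{\alpha\}$-residue is called
an \emph{$\alpha$-panel}, and is a sphere of dimension $\dim\g_\alpha$. If
the bottom of an $\alpha$-panel lies in $C_w$, then its other points lie
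in~$C_{ws_\alpha}$. If the top lies in $C^u$, then the other points lie
in~$C^{us_\alpha}$.

The next proposition collects what we need about positive structures.
We write $p$ for the base point of~$X$, and $p'=w_0p$.

\begin{proposition}
\label{prop:GW}
{\rm (Guichard and Wienhard; see \cite{GW1} and
\cite[Theorem~1.1 and Section~2]{GW2})}
\begin{enumerate}
\item The stabilizer of $p'$ is $P_-$. For $\alpha\in\Theta$, the set
$c_\alpha\cap\g_\alpha$ is a half-line.
\item $G^{>0}=U_-^{>0}LU^{>0}=U^{>0}LU_-^{>0}$.
\item $D=U_-^{>0}p=U^{>0}p'$, and this set is a connected component of
$U_-p\cap Up'$.
\item There is an $\mathfrak{sl}_2$-triple $(E,H,F)$ such that
$\exp(tE)\in U^{>0}$ and $\exp(tF)\in U_-^{>0}$ for $t>0$. The element $H$
lies in the Lie algebra of~$A$, and $\alpha(H)$ is positive for
$\alpha\in\Theta$ and zero for $\alpha\in J$.
\end{enumerate}
\end{proposition}

In particular, the identity lies in the closures of $U^{>0}$ and~$G^{>0}$.
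Let $\OO_-=P_-o$ and $\OO_+=Pw_0o$ be the open orbits of $P_-$ and $P$
in~$\FF_I$.

\begin{lemma}
\label{lem:basic}
Let $\FF=\FF_I$.
\begin{enumerate}
\item The set $\FF^{>0}=U_-^{>0}Lo$ is open. The set $\FF^{\ge0}$
contains~$o$, is stable under $G^{\ge0}$, and is the image of $\BB^{\ge0}$.
\item $G^{>0}\FF^{\ge0}\subset\FF^{>0}$ and $U^{>0}\FF^{\ge0}\subset\OO_-$.
\item If $I\subset J$, then $\FF^{>0}$ and $\FF^{\ge0}$ are the preimages of
$D$ and~$\overline D$. Moreover, $\FF^{>0}$ is a connected component of
$\OO_+\cap\OO_-$, and equals $\FF^{\ge0}\cap\OO_+\cap\OO_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~1 follows from Proposition~\ref{prop:GW}, the compactness of~$\BB$,
and the fact that the interior of a semigroup is an ideal.

Let $g\in G^{>0}$ and $z\in\FF^{\ge0}$. Choose $h\in G$ close to the identity
with $hz\in\FF^{>0}$. Then $gh^{-1}\in G^{>0}$, so $gz\in\FF^{>0}$. Taking
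$g=yx$ with $y\in U_-^{>0}$ and $x\in U^{>0}$, we get
$xz\in y^{-1}\FF^{>0}\subset\OO_-$.

If $I\subset J$, then $\FF\to X$ is a bundle with connected fiber~$Lo$, and
$\OO_-$ and $\OO_+$ are the preimages of $U_-p$ and~$Up'$. So Part~3 follows
from Proposition~\ref{prop:GW}(3).
\end{proof}

\begin{remark}
\label{rem:mirror}
The cones $-\vartheta c_\alpha$ form a positive structure for the simple
system~$-\Delta$, with the same semigroup $G^{\ge0}$ and with base
point~$w_0o$. By Proposition~\ref{prop:GW}(3) it has the same diamond. Hence
it gives the same set $\FF_I^{\ge0}$ whenever $I\subset J$. So every
statement about these sets has a \emph{mirror image}, in which $B$
and~$B_-$, $\OO_+$ and~$\OO_-$, bottoms and tops are interchanged.
\end{remark}

For $\alpha\in\Theta$, let $f_\alpha$ span the half-line
$(-\vartheta c_\alpha)\cap\g_{-\alpha}$, and put
$y_\alpha(t)=\exp(tf_\alpha)$. We need an analogue of the function $\str$
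of~\cite{FS}. Take a linear form that is positive on the nonzero vectors of
$-\vartheta c_\alpha$, average it over~$K$, and scale it to be $1$
at~$f_\alpha$. Together, these forms define a homomorphism
$\str:U_-\to\RR$ that is invariant under conjugation by~$K$ and satisfies
$\str(y_\alpha(t))=t$.

Define $\Gamma_\alpha\subset Bs_\alpha B$ as follows. For $\alpha\in\Theta$,
let $\Gamma_\alpha=\{y_\alpha(t):t>0\}$. For $\alpha\in J$, the group
$K\cap P_{\{\alpha\}}$ is a bundle over the $\alpha$-panel through~$o$, and we
let $\Gamma_\alpha$ be the image of a continuous section over the
cell~$C_{s_\alpha}$. In both cases $\Gamma_\alpha\subset G^{\ge0}\cap P_-$.
Finally, put
\[
Y_w=Q_w\cap\OO_-\,,\qquad Y^u=Q^u\cap\OO_+\,.
\]
The following is a variant of the parametrizations in \cite{Lu}
and~\cite{GW1}.

\begin{proposition}
\label{prop:cells}
Let $w=s_{\alpha_1}\cdots s_{\alpha_l}$ be a reduced word. The map
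\[
\mu:\Gamma_{\alpha_1}\times\dots\times\Gamma_{\alpha_l}\to\BB,\qquad
(g_1,\dots,g_l)\mapsto g_1\cdots g_lo,
\]
is a homeomorphism onto~$Y_w$.
\end{proposition}

\begin{proof}
The image lies in~$Y_w$. The map is injective, since its value determines
the points $g_1\cdots g_jo$. By invariance of domain, $\mu$ is an open
embedding into~$C_w$.

We claim that the image is closed in $C_w\cap\OO_-$. Write
$g_1\cdots g_l=yk$ with $y\in U_-$ and $k\in K$. Then $\str(y)$ is the sum of
the parameters $t$ of all factors~$y_\alpha(t)$. If a sequence of values of
$\mu$ tends to $z\in C_w\cap\OO_-$, then $yp$ converges in $U_-p$, so these
parameters stay bounded. Passing to a subsequence, we may assume that each
$g_j$ has a limit in~$P_{\{\alpha_j\}}$. No limit lies in~$B$, or else $z$
would lie in a cell of smaller length. Hence each limit lies
in~$\Gamma_{\alpha_j}$, which proves the claim.

Identify $C_{w_0}$ with $N=U\cdot(N\cap L)$. By Lemma~\ref{lem:basic}(3),
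$Y_{w_0}$ is identified with $U^{>0}\cdot(N\cap L)$, which is connected. So
the proposition holds for~$w_0$.

In general, extend the given word on the left to a reduced word for~$w_0$,
and let $h$ be a product of elements of the sets $\Gamma_\alpha$ along the new
letters. If $z\in Y_w$, then $hz\in Y_{w_0}$. Thus
$hz=h'g_1\cdots g_lo$, where $h'$ is another such product. The point $hz$
determines both $ho$ and~$h'o$, so they coincide. Therefore $h=h'$ and
$z=g_1\cdots g_lo$.
\end{proof}

\begin{corollary}
\label{cor:cells}
Let $I\subset J$. In $\FF_I$, the sets $Y_w$ and $Y^w$ are nonempty and
connected, and are dense in $Q_w$ and $Q^w$, respectively. If $u\le w$, then
$Y_u\subset\overline{Y_w}$.
\end{corollary}

\begin{proof}
By Remark~\ref{rem:mirror} and Lemma~\ref{lem:basic}(3), it is enough to
treat $Y_w\subset\BB$. This set is a cell. If $z\in Q_w$ and $x\in U^{>0}$,
then $xz\in Y_w$ by Lemma~\ref{lem:basic}(2), and letting $x\to1$ gives the
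density. For the last claim, note that $g_1\cdots g_lo\in Y_w$ whenever
$g_j\in G^{\ge0}\cap P_-\cap Bs_{\alpha_j}B$. Each of these sets has the
identity in its closure. So we may let $g_j\to1$ for all $j$ outside a
reduced subword for~$u$.
\end{proof}

\section{Projections onto Schubert cells.
Proofs of Theorems~\ref{th:strata} and~\ref{th:product}}
\label{sec:projection}

In this section $I\subset J$ and $\FF=\FF_I$. We use the decomposition of
Kazhdan and Lusztig~\cite{KL} on which \cite{FS} is based, in the symmetric
form given in~\cite{KWY}. For split groups, this form was applied to total
positivity in~\cite{GKL,BH}.

Let $v\in W^I$, and let $V$ be the conjugate by $v$ of the unipotent radical
of the subgroup opposite to~$P_I$. Put $V_+=V\cap N$ and $V_-=V\cap N_-$. The
map $g\mapsto gvo$ identifies $V$, $V_+$ and $V_-$ with $\Omega_v$, $C_v$
and~$C^v$. Multiplication, in either order, is a diffeomorphism from
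$V_+\times V_-$ onto~$V$. For $z=gvo$, write
\[
g=n_-a=n_+b,\qquad a,n_+\in V_+\,,\quad b,n_-\in V_-\,,
\]
and set $\pi_v(z)=avo$ and $\rho_v(z)=bvo$.

\begin{lemma}
\label{lem:KL}
The map $(\pi_v,\rho_v):\Omega_v\to C_v\times C^v$ is an $A$-equivariant
diffeomorphism. We have $\pi_v(z)\in N_-z$ and $\rho_v(z)\in Nz$. A point
$z\in C_v$ goes to $(z,vo)$, and a point $z\in C^v$ goes to $(vo,z)$.
\end{lemma}

\begin{proof}
Given $a$ and~$b$, the equation $n_+^{-1}n_-=ba^{-1}$ has a unique solution,
which depends smoothly on them. This gives the inverse map. The other
claims are immediate.
\end{proof}

We will write points of $\Omega_v$ as pairs. Note that $d(\tau)$ contracts
$C_v$ to $vo$ as $\tau\to0$, and contracts $C^v$ to $vo$ as $\tau\to\infty$.

\subsection*{Proof of Theorem~\ref{th:product}}
By Lemma~\ref{lem:KL}, a point $(a,b)\in C_v\times C^v$ lies in
$\OO_+\cap\OO_-$ if and only if $a\in\OO_-$ and $b\in\OO_+$.

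Suppose $(a,b)\in\FF^{>0}$. The path $(a,d(\tau)b)$ stays in
$\OO_+\cap\OO_-$, and hence in the component~$\FF^{>0}$. Its limit as
$\tau\to\infty$ is the point~$a$. Thus $a\in Y_v$, and similarly $b\in Y^v$.

Conversely, $Y_v\times Y^v$ is a connected subset of $\OO_+\cap\OO_-$, by
Corollary~\ref{cor:cells}. We have just seen that it contains
$\Omega_v\cap\FF^{>0}$, and this set is nonempty because $\Omega_v$ is dense.
Therefore
\[
\Omega_v\cap\FF^{>0}=Y_v\times Y^v .
\]
Taking closures in the open set $\Omega_v$ gives
$\Omega_v\cap\FF^{\ge0}=Q_v\times Q^v$. The claim about $S_{u,w}$ follows,
since $(a,b)$ lies in the $B_-$-orbit of $a$ and in the $B$-orbit of~$b$.
\qed

\subsection*{Example: $G=PSp(4,\RR)$, $v=v_1$}
For $T=\left[\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right]$, the
coordinates on $\Omega_v$ are $1/x$, $y/x$ and $z-y^2/x$. The map $\pi_v$
keeps the first of them, and $\rho_v$ keeps the other two. The diamond is
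given by the positivity of the first and the third. So $Q_v$ is a half-line
and $Q^v$ is a half-plane.

\subsection*{Proof of Theorem~\ref{th:strata}}
By Corollary~\ref{cor:cells}, the set $Y_w$ meets the neighborhood $\Omega_u$
of~$Y_u$. The map $\rho_u$ sends the intersection into~$S_{u,w}$, which is
therefore nonempty.

Let $T_{u,w}=\{z\in\Omega_w:\pi_w(z)\in\Omega_u\}$. We apply
Lemma~\ref{lem:KL} to $z$ with $v=w$, and then to $\pi_w(z)$ with $v=u$.
This gives a diffeomorphism
\begin{equation}
\label{eq:tube}
T_{u,w}\cong C_u\times R_{u,w}\times C^w ,
\end{equation}
under which $r\in R_{u,w}$ corresponds to $(uo,r,wo)$. The point $(a,r,b)$
lies in $N_-a\cap Nb$. By Theorem~\ref{th:product}, it is nonnegative if and
only if $a$, $r$ and $b$ are.

Fix $a\in Y_u$ and $b\in Y^w$. Then $r\mapsto(a,r,b)$ maps $R_{u,w}$
continuously into $\OO_+\cap\OO_-$, and $S_{u,w}$ is the preimage of the
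component~$\FF^{>0}$. Hence $S_{u,w}$ is open and closed in~$R_{u,w}$.

The right-hand side of \eqref{eq:closure} is closed, so it contains the
left-hand side. For the converse, let $u\le u'\le w'\le w$ and
$r\in S_{u',w'}$. Choose $a\in S_{u,u'}$ and $b\in S_{w',w}$. The points
$(d(\tau)a,r,d(\tau)^{-1}b)$ of $T_{u',w'}$ lie in $S_{u,w}$, and they tend
to $r$ as $\tau\to0$.
\qed

\section{Panels. Proofs of Theorems~\ref{th:deodhar} and~\ref{th:partial}}
\label{sec:panels}

We now work in~$\BB$. The first lemma and its proof follow
Rietsch~\cite{R1}.

\begin{lemma}
\label{lem:ends}
If a residue meets $\BB^{\ge0}$, then its bottom and its top lie
in~$\BB^{\ge0}$.
\end{lemma}

\begin{proof}
Let $w=w'r$ with $w'\in W^I$ and $r\in W_I$. The map $C_w\to C_{w'}$ that
sends a point to the bottom of its $I$-residue is continuous. Apply
Proposition~\ref{prop:cells} to a reduced word for $w$ that begins with one
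for~$w'$. On $Y_w$ our map erases the last $\ell(r)$ factors, so it sends
$Y_w$ into~$Y_{w'}$. By density, it sends $Q_w$ into~$Q_{w'}$. The statement
about tops is the mirror image.
\end{proof}

For $\alpha\in J$, an $\alpha$-panel that meets $\BB^{\ge0}$ is contained in
it, by Lemma~\ref{lem:basic}(3). For $\alpha\in\Theta$, the panels are
circles, and they behave differently.

\begin{lemma}
\label{lem:arc}
Let $\alpha\in\Theta$, and let $\Lambda$ be an $\alpha$-panel that meets
$\BB^{\ge0}$. If the top and the bottom of $\Lambda$ coincide, then
$\Lambda\cap\BB^{\ge0}$ is this single point. Otherwise it is one of the two
closed arcs joining them.
\end{lemma}

\begin{proof}
The complement of the top and the bottom in $\Lambda$ lies in a single
set~$R_{u,w}$. By Theorem~\ref{th:strata}, each component of this complement
is contained in $\BB^{\ge0}$ or is disjoint from it.

The whole of $\Lambda$ cannot be nonnegative. Otherwise, for $g\in G^{>0}$,
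the panel $g\Lambda$ would lie in $\OO_-=\bigcup_{x\in W_J}C^x$. This is
impossible, since it meets both $C^x$ and $C^{xs_\alpha}$ for some~$x$.

In view of Lemma~\ref{lem:ends}, we have shown that the nonnegative part of
any $\alpha$-panel is a closed arc or has at most two points. It remains to
exclude the case where $\Lambda\cap\BB^{\ge0}$ consists of two distinct
points $z$ and~$z'$. Take $g_n\to1$ in~$G^{>0}$. The points $g_nz$ and $g_nz'$
lie in the open set~$\BB^{>0}$, so $g_n\Lambda\cap\BB^{\ge0}$ is an arc
containing both. Hence one of the two arcs $\gamma\subset\Lambda$ from $z$ to
$z'$ satisfies $g_n\gamma\subset\BB^{\ge0}$ for infinitely many~$n$. In the
limit $\gamma\subset\BB^{\ge0}$, a contradiction.
\end{proof}

Let $w<ws_\alpha$. Each $z\in C_w$ is uniquely of the form $nwo$ with
$n\in N\cap wN_-w^{-1}$. The map
\begin{equation}
\label{eq:step}
C_w\times\g_\alpha\to C_{ws_\alpha}\,,\qquad
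(z,\xi)\mapsto nw\exp(\xi)s_\alpha o,
\end{equation}
is a diffeomorphism, and $z$ is the bottom of the $\alpha$-panel through the
image of $(z,\xi)$. This map is $A$-equivariant if $A$ acts on the second
factor through the root~$w\alpha$.

\begin{lemma}
\label{lem:step}
Let $\alpha\in\Theta$ and $w<ws_\alpha$. Let $Z\subset Q_w$ be an $A$-stable
set. Suppose that the top of the $\alpha$-panel through $z\in Z$ differs
from $z$ and depends continuously on~$z$. Then the union of the open
nonnegative arcs of these panels is $A$-equivariantly homeomorphic to
$Z\times\RR_{>0}$, where $A$ acts on $\RR_{>0}$ through~$w\alpha$.
\end{lemma}

\begin{proof}
Use \eqref{eq:step}, with $\g_\alpha=\RR$. The top is $(z,f(z))$, where $f$
is continuous and equivariant. By Lemma~\ref{lem:arc}, the open arc is given
by $\varepsilon(z)(\xi-f(z))>0$ for some sign~$\varepsilon(z)$. This sign is
locally constant, because the two conditions $(z,f(z)\pm1)\in\BB^{\ge0}$ are
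closed. The required map is $(z,\xi)\mapsto(z,|\xi-f(z)|)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:deodhar}}
We use induction on~$l$, the case $l=0$ being trivial. Let
$\uu'=(u_0,\dots,u_{l-1})$ and $\alpha=\alpha_l$. Write the points of $C_w$ as
pairs $(z,\xi)$ with $z\in C_{ws_\alpha}$, as in~\eqref{eq:step}. By
Lemma~\ref{lem:ends}, $(z,\xi)\in\DD_\uu$ implies $z\in\DD_{\uu'}$. Fix such a
point~$z$, and consider its $\alpha$-panel.

If $l$ is a descent, then $z$ is the top as well as the bottom, and every
$(z,\xi)$ lies in~$C^{u_l}$. All these points are nonnegative if
$\alpha\in J$, which gives a factor~$\RR^m$. None of them is nonnegative if
$\alpha\in\Theta$, by Lemma~\ref{lem:arc}.

Otherwise $u_{l-1}<u_{l-1}s_\alpha$, and the top is a point $(z,f(z))$. Here
$f$ is continuous, since passing to the top is a $B_-$-equivariant map
on~$C^{u_{l-1}}$. If $l$ is an ascent, then we need $\xi=f(z)$, and this
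point is nonnegative by Lemma~\ref{lem:ends}. So $\DD_\uu\cong\DD_{\uu'}$. If
$l$ is flat, then we need $\xi\ne f(z)$. This gives a factor
$\RR^m\setminus\{0\}$ if $\alpha\in J$, and a factor $\RR_{>0}$ if
$\alpha\in\Theta$, by Lemma~\ref{lem:step}.
\qed

\subsection*{Example: $G$ locally isomorphic to $SO(3,3+m)$}
Here $W$ has type~$B_3$ and $J=\{\alpha_3\}$. Let
$w=s_{\alpha_3}s_{\alpha_2}s_{\alpha_1}s_{\alpha_3}s_{\alpha_2}$ and
$u=s_{\alpha_1}s_{\alpha_2}$. Two distinguished sequences end at~$u$: one
skips both letters $s_{\alpha_3}$, and the other uses both. Accordingly,
$S_{u,w}$ consists of an open piece $\RR_{>0}\times(\RR^m\setminus\{0\})^2$
and a closed piece $\RR_{>0}\times\RR^m$.

\subsection*{Proof of Theorem~\ref{th:partial}}
By Lemmas~\ref{lem:basic}(1) and~\ref{lem:ends}, a point of $\FF_I$ is
nonnegative if and only if the bottom of its residue is. The bottoms form the
cells $C_w$ with $w\in W^I$, and these project diffeomorphically. This proves
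the first sentence of the theorem.

By compactness, $\overline{\Pi_{u,w}}$ is the image
of~$\overline{S_{u,w}}$. Let $z\in S_{x,y}$ with $u\le x\le y\le w$, and let
$z'\in S_{u',w'}$ be the bottom of its $I$-residue. Then $y=w'r_0$ with
$r_0\in W_I$, and $z'$ is joined to $z$ by a chain of panels whose types
spell a reduced word for~$r_0$. Hence $x=u'r$ for some $r\le r_0$. It follows
that $u\le u'r$ and $w'r\le w$.

Conversely, suppose that these two inequalities hold, and let
$r=s_1\cdots s_k$ be a reduced word. Start from any $z_0\in S_{u',w'}$, and
let $z_j$ be the top of the panel of type $s_j$ through~$z_{j-1}$. By
Lemma~\ref{lem:ends}, $z_j$ lies in some stratum~$S_{x_j,y_j}$. We have
$x_j=\max(x_{j-1},x_{j-1}s_j)$, so $x_j\ge u's_1\cdots s_j$ by the lifting
property of the Bruhat order. Also $y_j\in\{y_{j-1},y_{j-1}s_j\}$, so
$y_k\le w'r$. Thus $z_k\in\overline{S_{u,w}}$ by~\eqref{eq:closure}, and
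$z_k$ has the same image in $\FF_I$ as~$z_0$.
\qed

\section{Proofs of Theorems~\ref{th:balls} and~\ref{th:bundle}}
\label{sec:topology}

Call an $A$-space a \emph{box} if it is equivariantly homeomorphic to a
finite product of copies of $\RR_{>0}$ and of vector spaces, with $A$ acting
on each factor by dilations through a root. A point is a box.

\begin{lemma}
\label{lem:box}
If $u\le w$ in $W^J$ and $u\in W(\Theta)$, then $S_{u,w}\subset X$ is a box.
\end{lemma}

This will be proved in Section~\ref{sec:box}. As in~\cite{GKL}, we pass from
open cells to closed balls by means of the Poincar\'e conjecture. There the
boundary is recognized by a shelling. Our boundary strata are not cells, so
we use the following known statement instead.

\begin{lemma}
\label{lem:ball}
A compact topological manifold with boundary whose interior is homeomorphic
to $\RR^n$ is homeomorphic to a closed ball.
\end{lemma}

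\begin{proof}
Call the manifold~$M$; we may assume $n\ge2$. Its boundary has a
collar~\cite{Br2}. The sets $\partial M\times(0,\epsilon)$ and the
complements of large balls in $\RR^n$ form two cofinal families of
neighborhoods of infinity. Within each family, the inclusions are homotopy
equivalences. Hence $\partial M$ is homotopy equivalent to~$S^{n-1}$. By the
topological Poincar\'e conjecture \cite{Ne,Fr,MT}, it is homeomorphic
to~$S^{n-1}$. Removing half of the collar leaves a copy of $M$ in $\RR^n$
bounded by a bicollared sphere. This is a ball by the generalized
Schoenflies theorem~\cite{Br1}.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:balls}}
Identify $C_w\subset X$ with the Lie algebra of the group $V_+$ of
Section~\ref{sec:projection}, and choose a Euclidean norm in which the root
spaces are orthogonal. Then $d(\tau)$ acts diagonally, by positive powers
of~$\tau$. So each trajectory other than $wp$ crosses the unit sphere
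$\Sigma$ exactly once, and transversally. Since $Q_w(u)$ is closed in~$C_w$,
the link $\Lk_-(u,w)\cong Q_w(u)\cap\Sigma$ is compact, and $Q_w(u)$ is the
open cone over it.

Fix $u\in W(\Theta)$. We prove by induction on $w>u$ that $\Lk_-(u,w)$ is a
closed ball whose interior is the set of trajectories in~$S_{u,w}$. This
implies that $Q_w(u)$ is homeomorphic to a closed half-space, with
interior~$S_{u,w}$. Note also that $Q_u(u)=S_{u,u}$ is a point.

The sets $\Omega_x$ with $u\le x<w$ cover $Q_w(u)\setminus\{wp\}$. By
Theorem~\ref{th:product}, there are equivariant homeomorphisms
\[
Q_w(u)\cap\Omega_x\cong Q_x(u)\times S_{x,w}\,.
\]
The set $Q_x(u)\times(S_{x,w}\cap\Sigma)$ is a global cross-section for the
flow on the right-hand side. Therefore $\Lk_-(u,w)$ is covered by open sets
homeomorphic to these cross-sections. The factor $S_{x,w}\cap\Sigma$ is a
manifold, by Theorem~\ref{th:strata}. The factor $Q_x(u)$ is a point or, by
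induction, a half-space; in both cases its interior is~$S_{u,x}$. So
$\Lk_-(u,w)$ is a compact manifold with boundary, and its interior is the
set of trajectories in~$S_{u,w}$.

By Lemma~\ref{lem:box}, $S_{u,w}$ is a box. It contains no fixed point of the
flow, so at least one of its factors is~$\RR_{>0}$. The flow acts on this
factor by a nonzero power of~$\tau$. Hence the space of trajectories is the
product of the remaining factors, which is a Euclidean space.
Lemma~\ref{lem:ball} completes the induction.

The statement about $\Lk_+$ is the mirror image, since the condition that
$L$ fixes a point of $X$ is symmetric. This proves Part~1.

Now let $u,w\in W(\Theta)$. The charts $\Omega_v$ with $u\le v\le w$ cover
$\overline{S_{u,w}}$. By Theorems~\ref{th:strata} and~\ref{th:product},
\[
\overline{S_{u,w}}\cap\Omega_v\cong Q_v(u)\times Q^v(w).
\]
Each factor is a point or a half-space, and the interior of the product is
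$S_{u,v}\times S_{v,w}\cong S_{u,w}\cap\Omega_v$. Thus $\overline{S_{u,w}}$ is
a compact manifold with boundary, with interior~$S_{u,w}$. Part~2 follows
from Lemmas~\ref{lem:box} and~\ref{lem:ball}.
\qed

\subsection*{Proof of Theorem~\ref{th:bundle}}
We use the flow of the $\mathfrak{sl}_2$-triple, as was done in \cite{GW2}
for $J\subset I$, following~\cite{GKL0}. In general its attractor is a
manifold rather than a point.

Write $\FF=\FF_I$. Let $\mathfrak v$ be the sum of the spaces $\g_\beta$ over
the negative roots $\beta$ that lie neither in the span of $I$ nor in the
span of~$J$. The group $K_o=K\cap P_I$ lies in $P_I\cap\vartheta(P_I)$, so it
preserves~$\mathfrak v$. The normal bundle of $Lo=Ko$ is
$\mathcal N=K\times_{K_o}\mathfrak v$. Consider the map
\[
\mathcal N\to\OO_-\,,\qquad [k,\xi]\mapsto k\exp(\xi)o .
\]
It is onto, because $\OO_-=KU_-o$ and $U_-=\exp(\mathfrak v)(U_-\cap P_I)$.
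The flow $\phi_t=\exp(tH)$ commutes with~$K$, and $H$ has negative
eigenvalues on~$\mathfrak v$. Hence $ko$ is the limit of
$\phi_tk\exp(\xi)o$ as $t\to+\infty$, and it follows that our map is
injective. By invariance of domain, it is a homeomorphism. We identify
$\OO_-$ with~$\mathcal N$. Choose a $K_o$-invariant norm on $\mathfrak v$ in
which the eigenspaces of $H$ are orthogonal. Then every trajectory of
$\phi_t$ off the zero section crosses the unit sphere bundle exactly once.

Let $\kappa=\exp(\frac\pi4(F-E))$. Gaussian decomposition in $SL(2,\RR)$ gives
\[
\kappa\in\exp(F)P,\qquad \kappa^{-1}\in P_-\exp(E),\qquad
\kappa\phi_t\kappa^{-1}\in\exp(sF)\,A\exp(sE),
\]
where $s=\tanh t$. Put $M=\kappa^{-1}\FF^{\ge0}$ and
$M^\circ=\kappa^{-1}\FF^{>0}$. By Lemma~\ref{lem:basic}, the three relations
imply, respectively, that
\[
Lo\subset M^\circ,\qquad M\subset\OO_-\,,\qquad
\phi_t(M)\subset M^\circ\quad(t>0).
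\]
Recall that $M$ is compact and $M^\circ$ is open. So for each unit vector
$\eta\in\mathcal N$ there is a number $\theta(\eta)$ such that
$\phi_t\eta\in M$ exactly when $t\ge\theta(\eta)$, and $\phi_t\eta\in M^\circ$
exactly when $t>\theta(\eta)$. The first description shows that $\theta$ is
lower semicontinuous, and the second that it is upper semicontinuous. The
map $\phi_t\eta\mapsto\phi_{t+\theta(\eta)}\eta$ for $t\ge0$, extended by the
identity on the zero section, is a homeomorphism from the closed disk bundle
onto~$M$. It takes the open disk bundle onto~$M^\circ$.
\qed

\section{Proof of Lemma~\ref{lem:box}}
\label{sec:box}

We first record two properties of $W(\Theta)$.

\begin{lemma}
\label{lem:orbit}
Let $u\in W(\Theta)$. The set $\OO^u=\bigcup_{x\in uW_J}C^x\subset\BB$ is a
single $P_-$-orbit. If $\alpha\in\Theta$ and $u\alpha>0$, then
$x<xs_\alpha$ for all $x\in uW_J$.
\end{lemma}

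\begin{proof}
Since $u$ normalizes~$L$, we have $\OO^u=B_-uLo=B_-Luo=P_-uo$. The root
$u\alpha$ is not in the span of~$J$, and $x\alpha$ is congruent to it modulo
this span. So $x\alpha$ is positive too.
\end{proof}

For $\alpha\in\Theta$, put $I=J\cup\{\alpha\}$ and $\sigma=w_Iw_J$, where
$w_I$ and $w_J$ are the longest elements of $W_I$ and~$W_J$. The permutation
$-w_I$ of $I$ preserves root lengths, so it fixes~$\alpha$. It follows that
$\sigma\in W(\Theta)$ and $\sigma^2=e$. For $w\in W^I$ we have
$w\sigma\in W^J$ and $\ell(w\sigma)>\ell(w)$.

\begin{lemma}
\label{lem:swap}
If $u,w\in W^I$, then the subsets $S_{u,w}$ and $S_{u\sigma,w\sigma}$ of $X$
are $A$-equivariantly homeomorphic.
\end{lemma}

\begin{proof}
Call two points of $X$ \emph{opposite} if they form a $G$-translate of the
pair $(p,\sigma p)$. This relation is symmetric, since $\sigma^2=e$. Let
$\Phi_0=P_Ip$, and let $L_I=P_I\cap\vartheta(P_I)$. The point $\sigma p$ is
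fixed by $P\cap P_-$. So the points opposite to $p$ form the set
$(U\cap L_I)\sigma p=C_\sigma$. Translating by~$\sigma$, we see that the points
opposite to $\sigma p$ form the set $(U_-\cap L_I)p=\Phi_0\cap C^e$.

Let $\Phi$ be a fiber of $X\to\FF_I$ over a point of $R_{u,w}\subset\FF_I$.
We can write $\Phi=g\Phi_0$ with $g\in Bw$, and then $g$ takes
$\Phi_0\cap Brp$ to $\Phi\cap Bwrp$ for each $r\in W_I$. Hence $\Phi$ has a
unique point $z$ in~$C_w$, and $\Phi\cap C_{w\sigma}$ consists of the points
opposite to~$z$. In the same way, using $g\in B_-u$, we find that $\Phi$ has
a unique point $z'$ in~$C^{u\sigma}$, and that $\Phi\cap C^u$ consists of the
points opposite to~$z'$. Consequently,
\[
z\in R_{u,w}\iff z\text{ is opposite to }z'
\iff z'\in R_{u\sigma,w\sigma}\,.
\]
Both $z$ and $z'$ depend continuously and equivariantly on~$\Phi$. They are
the images of the bottom and the top of the corresponding $I$-residue. By
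Lemma~\ref{lem:ends}, if one of them is nonnegative, then so is the other.
Thus $z\mapsto z'$ is the required homeomorphism.
\end{proof}

We can now prove Lemma~\ref{lem:box}. For $u\in W(\Theta)$ and any $w\in W$,
put
\[
Z(u,w)=Q_w\cap\OO^u\subset\BB .
\]
If $w\in W^J$, this set projects homeomorphically onto $S_{u,w}\subset X$. In
view of Theorem~\ref{th:strata}, it suffices to show that $Z(u,w)$ is a box
whenever it is nonempty. We use decreasing induction on~$\ell(u)$ and, for
fixed~$u$, increasing induction on~$\ell(w)$.

Suppose first that $ws_\alpha<w$ for some $\alpha\in J$. Both $\BB^{\ge0}$ and
$\OO^u$ are unions of $\alpha$-panels. So \eqref{eq:step} gives
$Z(u,w)\cong Z(u,ws_\alpha)\times\g_\alpha$.

Suppose next that $ws_\alpha<w$ for some $\alpha\in\Theta$ with $u\alpha>0$.
By Lemma~\ref{lem:orbit}, an $\alpha$-panel that meets $\OO^u$ lies in
$\OO^u$ with the exception of exactly one point, its top. Thus passing to
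the top is a $P_-$-equivariant map on the orbit~$\OO^u$, and is therefore
continuous. A point of $Z(u,w)$ is neither the top nor the bottom of its
panel. By Lemma~\ref{lem:arc}, the top and the bottom are then distinct, and
the bottom lies in $Z(u,ws_\alpha)$. It follows that $Z(u,w)$ is the union of
the open nonnegative arcs issuing from the points of $Z(u,ws_\alpha)$.
Lemma~\ref{lem:step} gives $Z(u,w)\cong Z(u,ws_\alpha)\times\RR_{>0}$.

In the remaining case, $w\in W^J$. If $u\alpha>0$ for some $\alpha\in\Theta$,
then $u$ and $w$ both lie in $W^{J\cup\{\alpha\}}$. By Lemma~\ref{lem:swap},
$Z(u,w)\cong Z(u\sigma,w\sigma)$, and $u\sigma\in W(\Theta)$ is longer
than~$u$. If there is no such~$\alpha$, then $u$ sends all positive roots
outside the span of $J$ to negative ones. So $u$ is the longest element
of~$W^J$, the cell $C^u\subset X$ is a point, and $Z(u,w)$ has at most one
point. This completes the induction.
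\qed

\begin{thebibliography}{99}

\bibitem{BH}
H.~Bao and X.~He,
Product structure and regularity theorem for totally nonnegative flag
varieties, \emph{Invent. Math.} \textbf{237} (2024).

\bibitem{BT}
A.~Borel and J.~Tits,
Groupes r\'eductifs, \emph{Publ. Math. IH\'ES} \textbf{27} (1965);
Compl\'ements, \emph{ibid.} \textbf{41} (1972).

\bibitem{Br1}
M.~Brown,
A proof of the generalized Schoenflies theorem,
\emph{Bull. Amer. Math. Soc.} \textbf{66} (1960).

\bibitem{Br2}
M.~Brown,
Locally flat imbeddings of topological manifolds,
\emph{Ann. of Math.} \textbf{75} (1962).

\bibitem{De}
V.~V.~Deodhar,
On some geometric aspects of Bruhat orderings.~I,
\emph{Invent. Math.} \textbf{79} (1985).

\bibitem{FS}
S.~Fomin and M.~Shapiro,
Stratified spaces formed by totally positive varieties,
\emph{Michigan Math.~J.} \textbf{48} (2000).

\bibitem{Fr}
M.~H.~Freedman,
The topology of four-dimensional manifolds,
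\emph{J.~Differential Geom.} \textbf{17} (1982).

\bibitem{GKL0}
P.~Galashin, S.~N.~Karp and T.~Lam,
The totally nonnegative part of $G/P$ is a ball,
\emph{Adv. Math.} \textbf{351} (2019).

\bibitem{GKL}
P.~Galashin, S.~N.~Karp and T.~Lam,
Regularity theorem for totally nonnegative flag varieties,
\emph{J.~Amer. Math. Soc.} \textbf{35} (2022).

\bibitem{GW1}
O.~Guichard and A.~Wienhard,
Generalizing Lusztig's total positivity,
\emph{Invent. Math.} \textbf{239} (2025).

\bibitem{GW2}
O.~Guichard and A.~Wienhard,
Generalizing Lusztig's total positivity~II: geometric properties,
arXiv:2606.10761.

\bibitem{HX}
X.~He and K.~Xie,
Regularity of totally nonnegative wonderful compactification,
arXiv:2610.16332.

\bibitem{He}
P.~Hersh,
Regular cell complexes in total positivity,
\emph{Invent. Math.} \textbf{197} (2014).

\bibitem{KL}
D.~Kazhdan and G.~Lusztig,
Schubert varieties and Poincar\'e duality,
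\emph{Proc. Sympos. Pure Math.} \textbf{36} (1980).

\bibitem{KWY}
A.~Knutson, A.~Woo and A.~Yong,
Singularities of Richardson varieties,
\emph{Math. Res. Lett.} \textbf{20} (2013).

\bibitem{Lu}
G.~Lusztig,
Total positivity in reductive groups,
in \emph{Lie theory and geometry}, Progr. Math. \textbf{123},
Birkh\"auser, 1994.

\bibitem{MR}
B.~R.~Marsh and K.~Rietsch,
Parametrizations of flag varieties,
\emph{Represent. Theory} \textbf{8} (2004).

\bibitem{MT}
J.~Morgan and G.~Tian,
\emph{Ricci flow and the Poincar\'e conjecture}, Amer. Math. Soc., 2007
(an account of G.~Perelman's proof).

\bibitem{Ne}
M.~H.~A.~Newman,
The engulfing theorem for topological manifolds,
\emph{Ann. of Math.} \textbf{84} (1966).

\bibitem{R1}
K.~Rietsch,
An algebraic cell decomposition of the nonnegative part of a flag variety,
\emph{J.~Algebra} \textbf{213} (1999).

\bibitem{R2}
K.~Rietsch,
Closure relations for totally nonnegative cells in $G/P$,
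\emph{Math. Res. Lett.} \textbf{13} (2006).

\bibitem{Xie}
K.~Xie,
Theta positivity in Lagrangian Grassmannian, preprint, 2024.

\end{thebibliography}

\end{document}
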